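\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{thm*}{Theorem}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\title[Eisenstein series and the $\beta$ family]{An elementary proof of the congruences given by the divided $\beta$ family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p \ge 5$, Behrens attached to each generator $\beta_{i/j,k}$ of the $2$-line of the Adams-Novikov spectral sequence a modular form satisfying a congruence mod $p^k$ at every prime level $\ell \ne p$. We prove his theorem, for all $i$, $j$ and $k$, by a short calculation with the $q$-expansions of $E_2$ and $E_{p-1}$. The proof uses no homotopy theory, formal groups or algebraic geometry, and it gives a formula for the forms.
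\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a prime $p \ge 5$. The $2$-line
$$ \Ext^{2,*}_{BP_*BP}(BP_*, BP_*) $$
of the Adams-Novikov spectral sequence is a sum of cyclic groups, with generators $\beta_{i/j,k}$ of order $p^k$ listed by Miller, Ravenel and Wilson \cite[Thm.~2.6]{MRW}. Put $a_0 = 1$, and $a_m = p^m + p^{m-1} - 1$ for $m \ge 1$. Every triple $(i,j,k)$ on their list consists of positive integers satisfying
\begin{equation}\label{eq:range}
i = sp^n \text{ with } p \nmid s, \qquad k \le n+1, \qquad p^{k-1} \mid j, \qquad j \le a_{n-k+1}.
\end{equation}
M.~Behrens discovered that these generators give rise to congruences between modular forms. Our aim is to derive his congruences directly from classical identities among Eisenstein series.

We write $M_r(\Gamma_0(N))$ for the group of holomorphic modular forms of weight $r$ on $\Gamma_0(N)$ whose $q$-expansions lie in $\ZZ[[q]]$, and $M_r$ when $N = 1$. A subscript $R$ indicates the tensor product with a ring $R$. We shall prove the following statement, which is the main theorem of \cite{Behrens}.

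\begin{thm}[{Behrens \cite[Thm.~1.3]{Behrens}}]\label{thm:main}
Let $(i,j,k)$ index a generator $\beta_{i/j,k}$, or more generally let it be any triple of positive integers satisfying (\ref{eq:range}). Set
$$ t = i(p^2-1), \qquad w = t - j(p-1). $$
Then there is a form $f = f_{i/j,k} \in M_t$ with the following properties.
\begin{enumerate}
\item $f(q) \not\equiv 0 \bmod p$.
\item Either $\ord_q f(q) > \frac{w}{12}$ or $\ord_q f(q) = \frac{w-2}{12}$.
\item If $t' < t$, then no $g \in M_{t'}$ has $g(q) \equiv f(q)$ mod $p^k$, or even mod $p$.
\item For each prime $\ell \ne p$, some $g_\ell \in M_w(\Gamma_0(\ell))$ has
$$ f(q^\ell) - f(q) \equiv g_\ell(q) \mod p^k. $$
\end{enumerate}
\end{thm}

The forms are built as follows. Let $b, u, v \in \FF_p[[q]]$ be the reductions mod $p$ of
\begin{equation}\label{eq:buv}
b = \frac{E_2}{12}, \qquad u = \frac{E_{p-1} - 1}{p}, \qquad v = u^p - u,
\end{equation}
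and define
\begin{equation}\label{eq:y}
y_0 = b, \qquad y_{m+1} = y_m^p - c_m b^{p^m} v, \qquad c_m = \min(m,2).
\end{equation}
We will see that $y_m$ is the reduction of a form $Y_m \in M_{p^m(p+1)}$. Up to a multiple of $E_{p-1}^j$, which serves only to arrange Condition~(2), the form $f_{i/j,k}$ is congruent mod $p^k$ to
$$ Y_{n-k+1}^{\,s(p-1)p^{k-1}}. $$

The proof in \cite{Behrens} goes through the spectrum $Q(\ell)$, which is assembled from topological modular forms. It uses the $K(2)$-localization of this spectrum, the density theorem of \cite{BehrensLawson}, Morava's change of rings theorem, the invariants constructed in \cite{MRW}, and the Serre-Katz theorem on congruences mod $p^k$. Our proof uses none of these. Its inputs are the von Staudt and Kummer congruences, the standard differential identities involving $E_2$, and, for Conditions~(1) and (3) only, Swinnerton-Dyer's description of level one forms mod $p$. From \cite{MRW} it takes only the range of indices (\ref{eq:range}).

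\begin{rmk}
Several authors have returned to Theorem~\ref{thm:main}. Behrens and G.~Laures \cite{BehrensLaures}, still working with $Q(\ell)$, described the forms by means of a complex orientation and related them to the $f$-invariant. The arithmetic treatments known to us all concern $k = 1$. D.~Larson \cite{Larson} found explicit forms for $p = 5$, using Behrens' rigidity theorem to reduce to $\ell = 2$. K.~Ono \cite{Ono} showed, by studying supersingular points of $X_0(\ell)$, that a power of $\Delta$ serves as $f_{i/j,1}$ exactly when $j \le p^n$. Closest in spirit is a preprint of N.~Jochnowitz and D.~Tseng \cite{JT}. According to its abstract, it recovers and generalizes Behrens' results by the algebraic theory of modular forms, working mod $p$ only. We have not been able to compare their argument with ours, and we claim no priority for the mod $p$ statements below.
\end{rmk}

\begin{rmk}
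Some of the ideas are borrowed. The recursion (\ref{eq:y}) is modeled on the one defining the elements $x_m$ of \cite{MRW}, and the passage from $p$ to $p^k$ by taking powers also comes from there. The identity $u - u^p = \theta^{p-2}b$ of Lemma~\ref{lem:v} is Serre's \cite[Sec.~1.3]{Serre}. The case $m = 0$ of Proposition~\ref{prop:y}(2) is a form of G.~Robert's theorem on $E_{p+1}$ and isogenies \cite{Robert}. What keeps the calculation short is that (\ref{eq:y}) produces approximate $(p-1)$st roots of the elements $-x_m$, and that the one delicate relation it requires, Lemma~\ref{lem:key}, comes from a single differentiation.
\end{rmk}

Conditions (1)--(4) do not determine $f$. We therefore also check that our forms match the elements $\beta_{i/j,k}$ themselves, and not merely their indices. This check necessarily involves formal groups, and it plays no part in the proof of Theorem~\ref{thm:main}.

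\begin{thm*}[Theorem~\ref{thm:compare}]
The homomorphism classifying the formal group of the Weierstrass curve carries the Miller-Ravenel-Wilson representative of $\beta_{i/j,k}$ to
$$ (-1)^i f_{i/j,k} \big/ p^k E_{p-1}^j. $$
\end{thm*}

The converse and rigidity theorems \cite[Thms.~1.4, 1.5]{Behrens} are separate results, which we neither use nor reprove.

\medskip
\noindent
{\bf Organization of the paper.}

In Section~\ref{sec:eis} we state the classical facts we need, and show that $v$ is a modular form mod $p$.

In Section~\ref{sec:V} we compute the effect of $q \mapsto q^\ell$ on the series $y_m$.

In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

In Section~\ref{sec:compare} we compare our forms with the Greek letter elements.

\section{Eisenstein series mod $p$}\label{sec:eis}

For even $r \ge 2$, let
$$ E_r = 1 - \frac{2r}{B_r} \sum_{\nu \ge 1} \sigma_{r-1}(\nu) q^\nu, \qquad \sigma_a(\nu) = \sum_{d \mid \nu} d^a, $$
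and abbreviate $E = E_{p-1}$. The von Staudt congruence $pB_{p-1} \equiv -1 \bmod p$ shows that $E \equiv 1 \bmod p$, and that the series of (\ref{eq:buv}) are
$$ b = \frac{1}{12} - 2 \sum_{\nu \ge 1} \sigma_1(\nu) q^\nu, \qquad u = -2 \sum_{\nu \ge 1} \sigma_{p-2}(\nu) q^\nu. $$
Kummer's congruence shows that $E_{p+1} \equiv E_2 \bmod p$.

Let $\theta = q\,\frac{d}{dq}$. Two standard consequences of the transformation law of $E_2$ (see \cite[Secs.~2.3, 5.1]{Zagier}) are
\begin{gather}
\ell E_2(q^\ell) - E_2(q) \in M_2(\Gamma_0(\ell)), \label{eq:E2} \\
12\,\theta g - r E_2\, g \in M_{r+2}(\Gamma_0(N)) \quad \text{for } g \in M_r(\Gamma_0(N)). \label{eq:derivative}
\end{gather}
We also have Ramanujan's identities
\begin{equation}\label{eq:ramanujan}
12\,\theta E_2 = E_2^2 - E_4, \qquad 3\,\theta E_4 = E_2E_4 - E_6, \qquad 2\,\theta E_6 = E_2E_6 - E_4^2.
\end{equation}

Let $\br{M}_r(N) \subset \FF_p[[q]]$ be the space of reductions of $q$-expansions of elements of $M_r(\Gamma_0(N))_{\ZZ_{(p)}}$, and let $\br{M}_r = \br{M}_r(1)$. Thus $b \in \br{M}_{p+1}$. We will use without comment the inclusions
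$$ \br{M}_r(N) \cdot \br{M}_{r'}(N) \subseteq \br{M}_{r+r'}(N), \qquad \br{M}_r(N) \subseteq \br{M}_{r+p-1}(N), $$
the second of which comes from multiplication by $E$.

\begin{lem}\label{lem:v}
We have
\begin{enumerate}
\item $\theta u = b - b^p$,
\item $v + b^{p-1} \in \br{M}_{(p-1)^2}$. In particular, $v \in \br{M}_{p^2-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\FF_p[[q]]$, taking the $p$th power replaces $q$ by $q^p$. Since $\sigma_a(p\nu) \equiv \sigma_a(\nu) \bmod p$ for $a \ge 1$, we get
$$ b - b^p = -2\sum_{p \nmid \nu} \sigma_1(\nu) q^\nu, \qquad u - u^p = -2 \sum_{p \nmid \nu} \sigma_{p-2}(\nu) q^\nu. $$
For $p \nmid \nu$ we have $\nu\,\sigma_{p-2}(\nu) \equiv \sigma_1(\nu) \bmod p$. This gives (1), and also
$$ -v = u - u^p = \theta^{p-2} b. $$

By (\ref{eq:ramanujan}) and induction on $r$, the series $\theta^r b$ is the sum of $r!\, b^{r+1}$ and a linear combination of monomials $b^d E_4^\lambda E_6^\mu$ with $2d + 4\lambda + 6\mu = 2r+2$ and $(\lambda, \mu) \ne (0,0)$. Take $r = p-2$, so that $r! \equiv 1 \bmod p$. Each of these monomials lies in $\br{M}_{(d+2)(p-1)}$ and has $d \le p-3$. This gives (2).
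\end{proof}

Let $A$ and $B$ be the images of $E_{p-1}$ and $E_{p+1}/12$ in the graded polynomial ring $(M_*)_{\FF_p} = \FF_p[E_4, E_6]$.

\begin{thm}[{Swinnerton-Dyer \cite[Thm.~2]{SD}}]\label{thm:SD}
The kernel of the $q$-expansion map $\FF_p[E_4,E_6] \rightarrow \FF_p[[q]]$ is generated by $A - 1$. The polynomial $A$ has no repeated factor and is prime to $B$.
\end{thm}

\begin{cor}\label{cor:filtration}
Let $r \ge 1$ and $t = r(p+1)$. If $\phi \in b^r + \br{M}_{t-(p-1)}$, then $\phi \notin \br{M}_{t'}$ for all $t' < t$. In particular, $\phi \ne 0$.
\end{cor}

\begin{proof}
The series $\phi$ is the expansion of a weight $t$ element $\Phi \in B^r + (A)$, and $A \nmid \Phi$. If $\Phi'$ had smaller weight and the same expansion, then $A - 1$ would divide $\Phi - \Phi'$. The components of top weight would then give $A \mid \Phi$.
\end{proof}

\section{Effect of $V_\ell$ on the series $y_m$}\label{sec:V}

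Fix a prime $\ell \ne p$, and write $\mc{F}_r = \br{M}_r(\ell)$. Let $V = V_\ell$ be the ring homomorphism $\phi(q) \mapsto \phi(q^\ell)$; it sends $M_r$ into $M_r(\Gamma_0(\ell))$. The operator
$$ D = \ell V - 1 $$
on $\FF_p[[q]]$ is linear and commutes with $p$th powers. The goal of this section is the following.

\begin{prop}\label{prop:y}
For all $m \ge 0$, we have
\begin{enumerate}
\item $y_m \in b^{p^m} + \br{M}_{p^m(p+1) - (p-1)} \subseteq \br{M}_{p^m(p+1)}$,
\item $Dy_m \in \mc{F}_{p^m(p+1) - a_m(p-1)}$.
\end{enumerate}
\end{prop}

Consider the two series
$$ h = Db \in \mc{F}_2, \qquad \tau = Vu - u \in \mc{F}_{p-1}. $$
The first lies in $\mc{F}_2$ by (\ref{eq:E2}), and the second is the reduction of the form $(VE - E)/p$. The definition of $v$ gives
\begin{equation}\label{eq:Vv}
Vv - v = \tau^p - \tau.
\end{equation}
We need one relation between $h$ and $\tau$.

\begin{lem}\label{lem:key}
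We have $h^p \equiv b\tau \bmod \mc{F}_{p+1}$.
\end{lem}

\begin{proof}
Since $\theta V = \ell V \theta$, Lemma~\ref{lem:v}(1) gives
$$ \theta \tau = D(\theta u) = D(b - b^p) = h - h^p. $$
By (\ref{eq:derivative}) with $r = p-1$, we have $\theta\tau + b\tau \in \mc{F}_{p+1}$. Finally, $h \in \mc{F}_2 \subseteq \mc{F}_{p+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:y}]
Part (1) follows from (\ref{eq:y}) by induction, because $c_0 = 0$ and, by Lemma~\ref{lem:v}(2),
$$ b^{p^m} v \in \br{M}_{p^{m+1}(p+1) - (p^m-1)(p^2-1)}. $$

For $m = 0$, part (2) says that $h \in \mc{F}_2$. For $m \ge 1$ the weight in (2) equals $p^{m-1}(p+1) + (p-1)$, so it is enough to prove
\begin{equation}\label{eq:induction}
Dy_m \equiv c_m\, b^{p^{m-1}} \tau \mod \mc{F}_{p^{m-1}(p+1)}.
\end{equation}
As $Dy_1 = h^p$, the case $m = 1$ is Lemma~\ref{lem:key}.

Assume (\ref{eq:induction}) for some $m \ge 1$, and put $r = p^m$. By (\ref{eq:Vv}),
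$$ D(b^r v) = (b^r + h^r)\,Vv - b^r v = b^r(\tau^p - \tau) + h^r\, Vv. $$
Subtract $c_m$ times this from the $p$th power of (\ref{eq:induction}). The terms $b^r\tau^p$ cancel, leaving
$$ Dy_{m+1} \equiv c_m \left( b^r \tau - h^r\, Vv \right) \mod \mc{F}_{r(p+1)}. $$

If $m \ge 2$, then $h^r\, Vv \in \mc{F}_{2r + p^2-1} \subseteq \mc{F}_{r(p+1)}$, since these two weights differ by $(p-1)(r-p-1) \ge 0$. As $c_{m+1} = c_m$, we obtain (\ref{eq:induction}) for $m+1$.

If $m = 1$, then (\ref{eq:Vv}) and Lemma~\ref{lem:v}(2) give $Vv \equiv -b^{p-1} \bmod \mc{F}_{p(p-1)}$. Using $h^p \in \mc{F}_{2p}$, and then Lemma~\ref{lem:key} with $b^{p-1} \in \mc{F}_{p^2-1}$, we find
$$ -h^p\, Vv \equiv h^p b^{p-1} \equiv b^p \tau \mod \mc{F}_{p(p+1)}. $$
Hence $Dy_2 \equiv 2b^p\tau$, which is (\ref{eq:induction}) for $m = 2$.
\end{proof}

\section{The congruences mod $p^k$}\label{sec:proof}

By Proposition~\ref{prop:y}(1), we may choose $Y_m \in M_{p^m(p+1)}$ reducing to $y_m$. This choice does not involve $\ell$.

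\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m = n-k+1$. By (\ref{eq:range}) we have $m \ge 0$ and $j \le a_m < i(p+1)$, so the even integer $w$ is positive. Let
$$ F = Y_m^{\,s(p-1)p^{k-1}} \in M_t. $$

\emph{Condition (2).}
Let $r$ be an integer with $0 \le r \le \frac{w}{12}$ and $r \ne \frac{w-2}{12}$. Then $w - 12r = 4\lambda + 6\mu$ for some $\lambda, \mu \ge 0$, and
$$ E^j \Delta^r E_4^\lambda E_6^\mu = q^r + \cdots, $$
where $\Delta \in M_{12}$ is the discriminant. Subtracting multiples of these forms from $F$, in order of increasing $r$, we obtain
$$ f = F - E^j F_0, \qquad F_0 \in (M_w)_{\ZZ_{(p)}}, $$
in which $q^r$ has coefficient zero for every such $r$. This is Condition~(2).

\emph{Conditions (1) and (3).}
By Proposition~\ref{prop:y}(1), and because $j \ge 1$, the reduction of $f$ lies in $b^{i(p-1)} + \br{M}_{t-(p-1)}$. Now apply Corollary~\ref{cor:filtration}.

\emph{Condition (4).}
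Let $\ell \ne p$ be prime, and work in the graded ring $M_*(\Gamma_0(\ell))_{\ZZ_{(p)}}$. Proposition~\ref{prop:y}(2) provides a form $H$ such that $\ell VY_m - Y_m - E^{a_m}H$ is homogeneous and has $q$-expansion divisible by $p$. Since $j \le a_m$, it follows that
$$ \ell\, VY_m \equiv Y_m \mod (p, E^j). $$
Raising to the power $s(p-1)$ removes the factor $\ell$. In any commutative ring,
\begin{equation}\label{eq:power}
x \equiv x' \bmod p \quad \Longrightarrow \quad x^{p^{k-1}} \equiv (x')^{p^{k-1}} \bmod p^k.
\end{equation}
Applying this in the quotient by $E^j$ gives $VF \equiv F \bmod (p^k, E^j)$. Thus $VF - F \equiv E^j g \bmod p^k$ for a form $g$ of weight $w$. Since $p^{k-1} \mid j$, (\ref{eq:power}) also gives $E(q)^j \equiv 1 \bmod p^k$. Therefore Condition~(4) holds with
$$ g_\ell = g - VF_0 + F_0. $$

So far $f$ and the $g_\ell$ are defined over $\ZZ_{(p)}$. Multiplying each by a suitable integer congruent to $1$ mod $p^k$ makes it integral, and preserves all four conditions.
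\end{proof}

\begin{rmk}
Take $p = 5$ and $(i,j,k) = (25,29,1)$, so that $w = 484$. In $\FF_5[[q]]$ we have $E_4 = 1$, $b^4 = (1+2\Delta)^2$ and $v = \Delta^2 + 2\Delta$. Hence
$$ y_2^4 = b^{20}(b^{20} - v)^4 = -(\Delta^{50} + 4\Delta^{42} + 3\Delta^{41}) + (\text{terms of degree} \le 40 \text{ in } \Delta). $$
Up to sign, we recover the form $\Delta^{50} + 4\Delta^{42}E_4^{24} + 3\Delta^{41}E_4^{27}$ found by computer in \cite[Sec.~5]{BehrensLaures}.
\end{rmk}

\section{Comparison with the Greek letter elements}\label{sec:compare}

The proof of Theorem~\ref{thm:main} is complete. In this section we identify the forms it produced.

Let $v_1, v_2, \ldots$ be the Hazewinkel generators of $BP_*$, and put $d_m = (p+1)(p^m-1)$. In \cite[Secs.~5--7]{MRW}, the element $\beta_{i/j,k}$ is defined by the fraction $x_n^s/p^kv_1^j$, where the $x_m \in v_2^{-1}BP_*$ are given by
\begin{equation}\label{eq:x}
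x_0 = v_2, \qquad x_{m+1} = x_m^p - c_m v_1^{d_m} v_2^{p^m(p-1)+1} - z_m,
\end{equation}
with $z_0 = v_1^{a_1}v_2^{-1}v_3$, $z_1 = v_1^{a_2}v_2^{p^2-2p}v_3$, and $z_m = 0$ for $m \ge 2$.

Let $R = (M_*)_{\ZZ_{(p)}} = \ZZ_{(p)}[E_4,E_6]$. Consider the formal group law of the curve
$$ y^2 = 4x^3 - \tfrac{1}{12}E_4\, x + \tfrac{1}{216}E_6 $$
in the coordinate $-2x/y$. Let $\rho: BP_* \rightarrow R$ classify a homogeneous $p$-typical law strictly isomorphic to it. As explained in \cite[Sec.~3]{BehrensLaures}, the form which Behrens attaches to $\beta_{i/j,k}$ is the numerator, normalized by Condition~(2), of the image of $x_n^s/p^kv_1^j$ under such an orientation. This fraction is invariant, so its image does not depend on the choice of $\rho$. The next theorem therefore shows that our forms agree with his mod $p^k$, up to sign.

\begin{thm}\label{thm:compare}
One can choose $\rho$ so that $\rho(v_1) = E$ and, in $R[\rho(v_2)^{-1}]$,
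$$ \rho(x_n^s) \equiv (-1)^i f_{i/j,k} \mod (p^k, E^j) $$
for all triples satisfying (\ref{eq:range}).
\end{thm}

We first evaluate $\rho$ on three generators. The use of the Tate curve for this purpose follows Hornbostel and Naumann \cite{HN}. For the relation between $v_2$ and $E_{p+1}^{p-1}$ mod $(p,E)$, see also \cite{Baker}.

\begin{lem}\label{lem:rho}
One can choose $\rho$ so that $\rho(v_1) = E$, the $q$-expansion of $\rho(v_2)$ reduces to $v$, and $\rho(v_3) \in (p,E)$.
\end{lem}

\begin{proof}
We use the standard formulas \cite[Sec.~4.3, App.~A2]{Ravenel}
$$ \eta_R v_1 = v_1 + pt_1, \qquad \eta_R v_2 \equiv v_2 + v_1t_1^p - v_1^pt_1 \bmod p, $$
and the fact that, mod $p$, the $p$-series is the formal sum of the terms $v_r T^{p^r}$, $r \ge 1$.

Over $\ZZ_{(p)}[[q]]$ our curve is the Tate curve, and its formal group law is strictly isomorphic to the multiplicative one \cite[App.~1]{Katz}. Hence there is a ring map $BP_*BP \rightarrow \ZZ_{(p)}[[q]]$ with $v_1 \mapsto 1$, $v_2 \mapsto 0$ and $\eta_R(v_r) \mapsto \rho(v_r)(q)$. The formula for $\eta_Rv_1$ shows that $\rho(v_1) \equiv E \bmod p$, and then that we may change $\rho$ by a strict isomorphism to get $\rho(v_1) = E$. Now $t_1 \mapsto (E-1)/p$, so $\rho(v_2)(q)$ reduces to $u^p - u = v$.

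Each zero of $A$ in $\br{\FF}_p^{\,2} \setminus \{0\}$ defines a supersingular elliptic curve. By a classical theorem of Deuring (see, for instance, \cite[Sec.~4.2]{Ono}), such a curve has a model over $\FF_{p^2}$ whose Frobenius endomorphism is $[-p]$. In a $p$-typical coordinate $T$ over $\FF_{p^2}$ we have $[-1](T) = -T$, and so $[p](T) = -T^{p^2}$. Thus $v_3$ vanishes on this model. By homogeneity, $\rho(v_3)$ vanishes at all zeros of $A$. Since $A$ has no repeated factor, it divides $\rho(v_3)$ mod $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Take $\rho$ as in Lemma~\ref{lem:rho} and drop it from the notation. In $R/p$, Lemma~\ref{lem:v}(2) and (\ref{eq:y}) become
$$ v_2 \equiv -B^{p-1} \bmod v_1^2, \qquad Y_0 = B, \qquad Y_{m+1} = Y_m^p - c_m v_1^{d_m} B^{p^m} v_2. $$
We claim that
\begin{equation}\label{eq:root}
x_m \equiv -Y_m^{p-1} \mod (p, v_1^{a_m+1}).
\end{equation}
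We have just seen this for $m = 0$. Assume it for $m$, and work modulo $(p, v_1^{a_{m+1}+1})$, noting that
$$ a_{m+1} + 1 = d_m + p + 1 \le p(a_m+1). $$
Then $x_m^p \equiv -Y_m^{p(p-1)}$, and $z_m \equiv 0$ by Lemma~\ref{lem:rho}. If $m = 0$, this completes the step. If $m \ge 1$, then $d_m \ge p+1$ and $Y_m \equiv B^{p^m} \bmod (p, v_1^{p+1})$, so the binomial theorem gives
$$ -Y_{m+1}^{p-1} \equiv -Y_m^{p(p-1)} - c_m v_1^{d_m} B^{p^m(p-1)^2} v_2. $$
Since $B^{p^m(p-1)^2} \equiv v_2^{p^m(p-1)} \bmod (p, v_1^{2p})$, the right side is congruent to $x_{m+1}$. This proves (\ref{eq:root}).

Now let $m = n-k+1$. By (\ref{eq:x}), $x_{r+1} - x_r^p$ is divisible by $v_1^{a_r}$ for every $r$. As $j \le a_m$, we get $x_n \equiv x_m^{p^{k-1}} \bmod v_1^j$. From (\ref{eq:root}) and (\ref{eq:power}) we conclude that
\[
x_n^s \equiv (-1)^s\, Y_m^{\,s(p-1)p^{k-1}} \equiv (-1)^i f_{i/j,k} \mod (p^k, E^j). \qedhere
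\]
\end{proof}

\end{document}
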